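\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bd}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\psh}{\mathcal{PSH}}
\newcommand{\suchthat}{\mathrel{;}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Envelopes on weakly pseudoconvex domains]{Continuity of plurisubharmonic envelopes \\ on weakly pseudoconvex domains}
\author{Claude}
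\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every bounded pseudoconvex domain with $C^1$ boundary, we prove that the Perron--Bremermann envelope $P\phi$ of a function $\phi$ continuous on the closure is continuous in the domain. If the boundary is $C^4$ and $\phi$ is Hölder continuous, then $P\phi$ is locally Hölder continuous. Neither B-regularity nor a type condition is assumed. The first result rests on an approximation theorem which fails for Lipschitz domains, and which shows that the usual classes of Jensen measures agree at interior points. As applications, we obtain the same regularity for the complex Monge--Ampère equation with $L^p$ density and boundary data that need not be attained, and we treat envelopes of unbounded functions.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\C^n$ be a bounded domain. The \textit{Perron--Bremermann envelope} of a function $\phi$ on $\bar\Omega$ is
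\[
P\phi(z)=\sup\big\{u(z)\suchthat u\in\psh(\Omega),\ u^*\le\phi\big\},\qquad z\in\Omega,
\]
where $u^*(z)$ and $u_*(z)$ denote the upper and lower limits of $u(w)$ as $\Omega\ni w\to z\in\bar\Omega$. For $\phi\in C(\bar\Omega)$ the envelope is plurisubharmonic, and the basic regularity question is whether it is continuous. Walsh~\cite{walsh} proved that continuity at the boundary implies continuity everywhere. This answers the question on the B-regular domains of Sibony~\cite{sibony}, where every boundary point has a strong plurisubharmonic barrier. The continuity theorems for unbounded $\phi$ of Nilsson and Wikström~\cite{nilsson-wikstrom} and Nilsson~\cite{nilsson}, which are our starting point, also require B-regularity. It enters there through Wikström's approximation theorem~\cite{wikstrom}.

A smooth pseudoconvex domain need not be B-regular, and $P\phi$ may then be discontinuous at the boundary. This already happens on a smooth convex domain with a single analytic disc in its boundary. Göğüş~\cite{gogus} used Jensen measures to characterize the domains on which all envelopes are continuous up to the boundary, and Göğüş and Şahutoğlu~\cite{gogus-sahutoglu} gave a geometric criterion in $\C^2$. It remains to decide whether discontinuities can enter the domain. They cannot if the Jensen measures for continuous and for upper bounded plurisubharmonic functions agree at interior points. That equality is known under additional hypotheses, such as the existence of suitable holomorphic deformations of the domain; see Dieu and Wikström~\cite{dieu-wikstrom}, Dieu~\cite{dieu}, and the recent account in~\cite[Section~3]{dinezza-rashkovskii}. To our knowledge, both the equality and the continuity of $P\phi$ have been open for general smoothly bounded pseudoconvex domains, even in $\C^2$.

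In Section~\ref{sec:C1} we establish both for every bounded pseudoconvex domain with $C^1$ boundary. Let $\psh^\infty(\bar\Omega)$ consist of the functions that are smooth and plurisubharmonic on some neighborhood of $\bar\Omega$, and put
\[
P^\infty\phi(z)=\sup\big\{v(z)\suchthat v\in\psh^\infty(\bar\Omega),\ v\le\phi\text{ on }\bar\Omega\big\},\qquad z\in\bar\Omega.
\]
Our main result, Theorem~\ref{main}, says that for all $\phi\in C(\bar\Omega)$,
\[
P\phi\in C(\Omega)\qquad\text{and}\qquad (P\phi)_*=P^\infty\phi\ \text{ on }\bar\Omega .
\]
The second assertion is false for Lipschitz domains. For functions continuous on $\bar\Omega$, approximation from $\psh^\infty(\bar\Omega)$ is due to Sibony~\cite{sibony} and to Fornæss and Wiegerinck~\cite{fornaess-wiegerinck}. The latter glue local inward translates in the manner of Richberg~\cite{richberg}. For a function that is merely bounded this breaks down, because translates in different directions need not be close. We remove the dependence on the direction by minimizing over the angle of approach to the boundary. The result is plurisubharmonic by Kiselman's minimum principle~\cite{kiselman}, which is where pseudoconvexity is used.

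Hölder estimates for general Hölder data are usually derived from barriers, and so concern B-regular domains; see for instance~\cite{bedford-taylor,gkz,li}. In Section~\ref{sec:holder} we prove, by an independent argument, that on every bounded pseudoconvex domain with $C^4$ boundary
\[
P\phi(w)-P\phi(z)\le C\|\phi\|_{C^\alpha(\bar\Omega)}\Big(|w-z|^{1/2}+\frac{|w-z|}{\delta(z)}\Big)^{\alpha}
\]
for all sufficiently small $\alpha>0$. Here and below, $\delta$ is the distance to $\bd\Omega$. In Section~\ref{sec:dirichlet} both results are carried over to the equation $(dd^cu)^n=f\,dV$ with $f\in L^p$, $p>1$. The final section extends the interior part of the main theorem of~\cite{nilsson} to all bounded pseudoconvex domains with $C^1$ boundary.

\section{Envelopes on domains with $C^1$ boundary}\label{sec:C1}

Let $\Omega$ be a bounded pseudoconvex domain with $C^1$ boundary. Choose $\rho\in C^1(\C^n)$ which is positive on $\Omega$, negative off $\bar\Omega$ and constant outside a compact set, with $d\rho\ne0$ on $\bd\Omega$. Put $\ell_z(X)=2\sum_k\rho_{z_k}(z)X_k$. There is an increasing function $\omega$ with $\omega(0+)=0$ such that
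\begin{equation}\label{taylor}
|\rho(z+X)-\rho(z)-\re\ell_z(X)|\le|X|\,\omega(|X|),\qquad z,X\in\C^n.
\end{equation}
Cover $\bar\Omega$ by an open set $U_0\Subset\Omega$ and finitely many balls $U_j$, $j\ge1$, for which there are vectors $X_j$ with
\[
|\ell_z(X_j)-1|\le\tfrac1{10},\qquad z\in U_j.
\]
For $j\ge1$ put $\gamma_j=\gamma_j(z)=\arg\ell_z(X_j)\in(-\frac19,\frac19)$, and let $X_0=0$. Fix $\chi_j\in C_0^\infty(U_j)$ with $0\le\chi_j\le1$ and $\max_j\chi_j=1$ near $\bar\Omega$. In this section, constants $C$ depend only on these data.

We use three positive parameters, chosen in this order: $\eps$ is small, $s$ is small depending on $\eps$, and $\tau$ is small depending on $\eps$ and $s$. Set
\[
R=\eps^{-3/\eps},\qquad h=\frac{\eps^2\tau}{100s},\qquad W=\Big\{\rho>-\frac{\eps\tau s}8\Big\},\qquad
m(\lambda)=\tau\Big(s+\frac{e^\lambda}{1+se^\lambda}\Big),
\]
where $\lambda=t+i\theta$ and $|\theta|\le2\pi/3$. For fixed $\theta$, the curve $t\mapsto m(t+i\theta)$ is a circular arc (or segment) from $\tau s$ to $\tau s+\tau/s$ that starts at the angle $\theta$. The function $m$ extends continuously to $t=\pm\infty$. Since $|1+se^\lambda|\ge(1+se^t)/2$, we have $|m|\le3\tau/s$. A direct computation gives
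\begin{equation}\label{AB}
m(t+i\theta)=A+Be^{i\theta},\qquad B=\frac{\tau e^t}{|1+se^\lambda|^2},\quad A=\tau s+se^tB.
\end{equation}
Finally, $m(\lambda)/\tau\to e^\lambda$ locally uniformly as $s\to0$. We may therefore write
\begin{equation}\label{g}
m(\lambda)=\tau e^{g(\lambda)},\quad|g(\lambda)-\lambda|<\eps^2\qquad\text{for }|t|\le\eps^{-1}+1,\ |\theta|\le2\pi/3,
\end{equation}
with $g$ holomorphic near this rectangle.

\begin{definition}
Let $K_j(\theta)$ be the closure of
\[
\big\{m(t+ir\theta)Y\suchthat t\in\R,\ 0\le r\le1,\ |Y-X_j|\le\eps^2\big\}.
\]
For $z\in W\cap U_j$, the set of \textit{admissible angles} is
\[
I_j(z)=\big\{\theta\suchthat|\theta|<2\pi/3,\ z+K_j(\theta)\subset\Omega\big\}.
\]
\end{definition}

If $I_j(z)$ is non-empty, it is an open interval containing $0$. Near the boundary it is almost independent of $j$, up to a shift.

\begin{lemma}\label{angles}
Let $z\in W\cap U_j$. Then $0\in I_j(z)$, and for $j\ge1$ the following hold.
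\begin{enumerate}
\item If $|\theta+\gamma_j|\le\pi/2-\eps$, then $\theta\in I_j(z)$, and
\begin{equation}\label{depth}
\rho(z)+\re\ell_z\big(m(t+i\theta)X_j\big)\ge\tfrac\eps4|m(t+i\theta)|,\qquad t\in\R.
\end{equation}
\item If $\rho(z)<h$ and $\theta\in I_j(z)$, then $|\theta+\gamma_j|<\pi/2+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $j=0$ follows from $|m|\le3\tau/s$. Let $j\ge1$ and $a=\ell_z(X_j)$.

(1) Both $\re a$ and $\re(ae^{i\theta})$ are at least $\eps/2$, and $\rho(z)>-\eps A/8$. By \eqref{AB},
\[
\rho(z)+\re(am)\ge\tfrac\eps4(A+B),
\]
which gives \eqref{depth}. For $|Y-X_j|\le\eps^2$, \eqref{taylor} now yields
\[
\rho(z+mY)\ge\big(\tfrac\eps4-C\eps^2-C\omega(C\tau/s)\big)(A+B)\ge\tfrac\eps8\tau s.
\]
The angles in (1) form an interval containing $0$, so they are all admissible.

(2) It suffices to show that the two angles with $|\theta+\gamma_j|=\pi/2+\eps$ are not admissible. For these, $\re(ae^{i\theta})\le-\eps/2$. Choose $t$ with $se^t=\eps/10$. Then $B\ge\eps\tau/(20s)$, and $A\le\eps B/5$ since $s$ is small. Hence $\re(am)\le-\eps B/4$, and
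\[
\rho(z+mX_j)<h-\tfrac\eps4B+CB\,\omega(C\tau/s)\le h-\tfrac\eps5B\le0.\qedhere
\]
\end{proof}

Now fix $u\in\psh(\Omega)$ with $0\le u\le1$. For $z\in W\cap U_j$ and $\theta\in I_j(z)$, define
\begin{align*}
V_j(z,\theta)&=\sup\big\{u\big(z+m(t+i\theta)Y\big)-\eps^2(t^2-\theta^2)\suchthat t\in\R,\ |Y-X_j|\le\eps^2\big\},\\
u_j(z)&=\inf\big\{V_j(z,\theta)\suchthat\theta\in I_j(z)\big\}.
\end{align*}
Comparison with $t=0$ shows that the supremum may be restricted to $|t|\le1/\eps$. Thus $V_j$ is upper semicontinuous, and $0\le V_j\le2$.

We recall Kiselman's minimum principle~\cite{kiselman}. Suppose that $D\subset\C^n\times\C$ is a pseudoconvex open set whose non-empty fibers over $\C^n$ are connected horizontal strips. If $V(z,\lambda)$ is plurisubharmonic on $D$, bounded, and independent of $\re\lambda$, then $\inf_\lambda V(z,\lambda)$ is plurisubharmonic on the projection of $D$.

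\begin{lemma}\label{minimum}
The function $V_j(z,\cdot)$ is convex on $I_j(z)$, and $u_j\in\psh(W\cap U_j)$.
\end{lemma}

\begin{proof}
Let $G\subset W\cap U_j$ be a ball, let $S=\{|\im\lambda|<2\pi/3\}$, and consider the open set $D=\{(z,\lambda)\in G\times S\suchthat\im\lambda\in I_j(z)\}$. The function
\[
-\log\operatorname{dist}\big(z+K_j(\im\lambda),\bd\Omega\big)=\sup_{t,r,Y}\Big(-\log\delta\big(z+m(t+r\lambda)Y\big)\Big)
\]
is continuous on $D$, and it is plurisubharmonic because $\Omega$ is pseudoconvex. It tends to $+\infty$ at the boundary points of $D$ in the convex set $G\times S$. Hence $D$ is pseudoconvex. Moreover,
\[
V_j(z,\im\lambda)=\sup_{t,Y}\big\{u\big(z+m(t+\lambda)Y\big)-\eps^2\re\big((t+\lambda)^2\big)\big\}
\]
is an upper semicontinuous supremum of plurisubharmonic functions on $D$. It is therefore plurisubharmonic, and convex in $\im\lambda$. The minimum principle completes the proof.
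\end{proof}

To compare the functions $u_j$ we use the three circles theorem, which plays a similar role in the regularization of Błocki and Kołodziej~\cite{blocki-kolodziej}.

\begin{lemma}\label{circles}
Let $\theta\in I_j(z)$, $m=m(t+i\theta)$ and $x=z+mX_j$. Suppose that $|y|\le|m|/\eps$ and that $x+\zeta y\in\Omega$ for $|\zeta|\le R$. Then
\[
u(x+y)\le V_j(z,\theta)+\eps^2t^2+\eps.
\]
\end{lemma}

\begin{proof}
Put $M(r)=\max_{|\zeta|\le r}u(x+\zeta y)$. For $|\zeta|\le\eps^3$ we have $x+\zeta y=z+mY$ with $|Y-X_j|\le\eps^2$, so $M(\eps^3)\le V_j(z,\theta)+\eps^2t^2$. Since $M$ is convex in $\log r$ and $0\le M\le1$,
\[
M(1)\le M(\eps^3)+\frac{\log\eps^{-3}}{\log(R\eps^{-3})}\le M(\eps^3)+\eps.\qedhere
\]
\end{proof}

\begin{lemma}\label{compare}
There is a constant $C_0$ such that $|u_j-u_k|\le C_0\eps$ on $W\cap U_j\cap U_k$. Moreover, $u_j\ge u-\eps$ on $U_j\cap\{\rho\ge h\}$.
\end{lemma}

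\begin{proof}
Fix $z\in W\cap U_j\cap U_k$ and $\theta_0\in I_j(z)$. By symmetry, the first claim follows once we show that $u_k(z)\le V_j(z,\theta_0)+C\eps$.

\textit{Case 1: $\rho(z)\ge h$.} Let $|t|\le1/\eps$ and $x=z+m(t+i\theta_0)X_j$. Let $x'$ be either $z$ or a point $z+m(t)Y$ with $|Y-X_k|\le\eps^2$, and put $y=x'-x$. By \eqref{g}, $|y|\le C|m(t+i\theta_0)|$, and the disc $\{x+\zeta y\suchthat|\zeta|\le R\}$ lies within distance $CR\tau e^{1/\eps}$ of $z$. As $\rho$ is Lipschitz and $\rho(z)\ge\eps^2\tau/(100s)$, this disc lies in $\Omega$ when $s$ is small. Lemma~\ref{circles} gives
\[
u(x')-\eps^2t^2\le V_j(z,\theta_0)+\eps.
\]
Hence $u_k(z)\le V_k(z,0)\le V_j(z,\theta_0)+\eps$. Taking $x'=z$ and $t=0$ proves the second claim.

\textit{Case 2: $\rho(z)<h$.} Since $\tau$ is small, $z\notin U_0$, so $j,k\ge1$. Define $\theta_1$ and $\theta_2$ by
\[
\theta_1+\gamma_j=\theta_2+\gamma_k=(1-4\eps)(\theta_0+\gamma_j).
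\]
By Lemma~\ref{angles}, the modulus of this number is at most $\pi/2-5\eps$, so that $\theta_1\in I_j(z)$ and $\theta_2\in I_k(z)$. The function $V_j(z,\cdot)$ is convex with values in $[0,2]$. Therefore $V_j(z,\theta_1)\le V_j(z,\theta_0)+8\eps$, and $V_j(z,\cdot)$ has Lipschitz constant at most $1/\eps$ on $\{|\theta+\gamma_j|\le\pi/2-3\eps\}$. It follows that
\begin{equation}\label{nearby}
V_j(z,\theta)\le V_j(z,\theta_0)+8\eps+|\theta-\theta_1|/\eps\qquad\text{for }|\theta-\theta_1|\le2\eps.
\end{equation}

Let $x'=z+m(t'+i\theta_2)Y$, where $|t'|\le1/\eps$ and $|Y-X_k|\le\eps^2$. By \eqref{g},
\[
\frac{\ell_z(x'-z)}{\ell_z(X_j)}=\tau e^{\lambda'},\qquad|\re\lambda'-t'|\le\tfrac12,\quad|\im\lambda'-\theta_1|\le C\eps^2.
\]
Rouché's theorem provides $\lambda=t+i\theta$ with $|\lambda-\lambda'|<\eps^2$ and $g(\lambda)=\lambda'$. Put $x=z+m(\lambda)X_j$ and $y=x'-x$. Then $|y|\le C|m(\lambda)|$ and $\ell_z(y)=0$. For $|\zeta|\le R$, \eqref{taylor} and \eqref{depth} give
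\[
\rho(x+\zeta y)\ge\big(\tfrac\eps4-CR\,\omega(CR\tau/s)\big)|m(\lambda)|>0,
\]
because $\tau$ is small. We may thus apply Lemma~\ref{circles}. Using \eqref{nearby} and $|t-t'|\le1$, we get
\[
u(x')\le V_j(z,\theta)+\eps^2t^2+\eps\le V_j(z,\theta_0)+\eps^2t'^2+C\eps.
\]
Taking the supremum over $t'$ and $Y$ gives $u_k(z)\le V_k(z,\theta_2)\le V_j(z,\theta_0)+C\eps$.
\end{proof}

The local functions can now be glued.

\begin{proposition}\label{approx}
Let $\Omega$ be a bounded pseudoconvex domain with $C^1$ boundary, and let $\eta>0$. There is a neighborhood $W$ of $\bar\Omega$ with the following property. For every $u\in\psh(\Omega)$ with $0\le u\le1$ there is $\tilde u\in\psh(W)$ such that
\[
\inf_{\Omega\cap\B(z,\eta)}u\ \le\ \tilde u(z)\ \le\sup_{\Omega\cap\B(z,\eta)}u+\eta,\qquad z\in W,
\]
and $\tilde u\ge u-\eta$ on $\{z\in\Omega\suchthat\delta(z)\ge\eta\}$.
\end{proposition}

\begin{proof}
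Choose $C_1$ so that every $\chi_j+C_1|z|^2$ is plurisubharmonic. For small $\tau$ we have $\max_j\chi_j=1$ on $W$. Define
\[
\tilde u(z)=\max\big\{u_j(z)+2C_0\eps\big(\chi_j(z)+C_1|z|^2\big)\suchthat z\in U_j\big\},\qquad z\in W.
\]
By Lemma~\ref{compare}, an index with $\chi_j(z)=0$ does not attain the maximum. Near any $z_0\in W$ it is therefore enough to use the indices with $z_0\in U_j$, and $\tilde u$ is plurisubharmonic by Lemma~\ref{minimum}. Taking $t=0$ in the supremum, and $\theta=0$ in the infimum, shows that $u_j(z)$ lies between the infimum and the supremum of $u$ on $\Omega\cap\B(z,C\tau/s)$. Also $\tilde u\ge u-\eps$ on $\{\rho\ge h\}$. It remains to take $\eps$, $s$ and $\tau$ small enough; none of these choices depends on $u$.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^1$ boundary, and let $\phi\in C(\bar\Omega)$. Then $P\phi$ is continuous on $\Omega$, and $(P\phi)_*=P^\infty\phi$ on $\bar\Omega$.
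\end{theorem}

\begin{proof}
We may assume that $0\le\phi\le1$. Since $(P\phi)^*\le\phi$, the function $u=P\phi$ is plurisubharmonic, and $0\le u\le1$. Let $\tilde u$ be given by Proposition~\ref{approx}. Then $\tilde u\le\phi+\eta'$ on $\bar\Omega$, where $\eta'=\eta+\sup_{|z-w|\le\eta}|\phi(z)-\phi(w)|$. The standard regularizations of $\tilde u$ decrease to $\tilde u$ near $\bar\Omega$, so by compactness one of them is less than $\phi+2\eta'$ on $\bar\Omega$. Hence $P^\infty\phi\ge\tilde u-2\eta'$. Letting $\eta\to0$, we obtain $P^\infty\phi\ge u$ on $\Omega$ and $P^\infty\phi\ge u_*$ on $\bd\Omega$.

On the other hand, $P^\infty\phi$ is lower semicontinuous on $\bar\Omega$, and $P^\infty\phi\le u$ on $\Omega$. Both inequalities above are thus equalities, and $u$ is lower as well as upper semicontinuous on $\Omega$.
\end{proof}

For $z\in\Omega$, let $J_z$ be the set of probability measures $\mu$ on $\bar\Omega$ such that $u(z)\le\int u^*\,d\mu$ for all upper bounded $u\in\psh(\Omega)$. Testing only against $\psh(\Omega)\cap C(\bar\Omega)$, or only against $\psh^\infty(\bar\Omega)$, defines the classes $J_z^c$ and $J_z^\infty$. Clearly $J_z\subset J_z^c\subset J_z^\infty$.

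\begin{corollary}\label{jensen}
Let $\Omega$ be as in Theorem~\ref{main}. Then $J_z=J_z^c=J_z^\infty$ for every $z\in\Omega$. Moreover, $P\phi=P^\infty\phi$ on $\Omega$ for every bounded lower semicontinuous $\phi$ on $\bar\Omega$.
\end{corollary}

\begin{proof}
Let $u\in\psh(\Omega)$ be bounded from above, and let $\phi_k\in C(\bar\Omega)$ decrease to $u^*$. For $\mu\in J_z^\infty$,
\[
u(z)\le P\phi_k(z)=P^\infty\phi_k(z)\le\int\phi_k\,d\mu\longrightarrow\int u^*\,d\mu,
\]
so $\mu\in J_z$. If $u^*\le\phi$ with $\phi$ bounded and lower semicontinuous, insert a continuous function $\phi'$ between $\max\{u^*,\inf\phi\}$ and $\phi$. Then $u\le P\phi'=P^\infty\phi'\le P^\infty\phi$.
\end{proof}

\begin{remark}
By Bu and Schachermayer~\cite{bu-schachermayer} (see also~\cite[Section~1]{gogus-sahutoglu}), $J_z$ is the weak$^*$ closure of the boundary measures of closed analytic discs in $\Omega$ centered at $z$. Every Jensen measure of the compact set $\bar\Omega$ with barycenter in $\Omega$ is thus a limit of discs lying inside $\Omega$.

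If $-\phi$ is the characteristic function of a compact subset of $\bd\Omega$, the corollary says that its boundary relative extremal function is the same for upper bounded competitors as for competitors continuous on $\bar\Omega$. These are two of the extremal functions that Sadullaev asked to compare. Wiegerinck~\cite{wiegerinck} showed that they can differ on a smoothly bounded domain, so pseudoconvexity cannot be omitted.
\end{remark}

The following examples concern the regularity of the boundary.

\begin{example}
Let $\psi<0$ be a bounded discontinuous subharmonic function on the unit disc. The domain $\Omega=\{|z|<1,\ |w|<e^{-\psi(z)}\}$ is bounded and pseudoconvex. For $\phi=-\log^+|w|$ we have $\psi(z)\le\phi$, and the maximum principle in $w$ gives $P\phi(z,w)=\psi(z)$. Thus pseudoconvexity alone does not give continuity.
\end{example}

\begin{example}
For $z\in\C$ and $w=(w_0,w_1,w_2)\in\C^3$, let
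\[
\Psi(z,w)=\max\Big\{|w|-1,\ \max\big\{4|w_1+zw_2-w_0|,\ 4|z^3w_1|,\ \tfrac13|w_2|\big\}-\re w_0\Big\},
\]
and put $\Omega=\{|z|<2,\ \Psi<0\}$. The function $\Psi$ is plurisubharmonic, locally Lipschitz and convex in $w$. We have $\Psi(z,\hat w)<0$, where $\hat w=\frac14(1,1,0)$ if $|z|\le\frac12$ and $\hat w=\frac14(1,0,1/z)$ otherwise. So $\Omega$ is a bounded pseudoconvex domain. Let $(z,w)\in\bd\Omega$, and let $c>0$ be small. By convexity, those of the functions $\Psi$ and $|z|-2$ that vanish at $(z,w)$ decrease at a uniform rate near this point in the direction $(-cz,\hat w-w)$. Hence $\bd\Omega$ is Lipschitz.

On $\Omega$ we have
\[
|w_1/w_0-1|\le\tfrac14+3|z|,\qquad|w_1/w_0|\le\phi(z,w):=\min\big\{8,\tfrac14|z|^{-3}\big\}.
\]
Thus $P\phi\ge\re(w_1/w_0)$, and $(P\phi)_*(0)\ge\frac34$. But the disc $\{|z|\le1,\ w=0\}$ lies in $\bar\Omega$, so $P^\infty\phi(0)\le\frac14$. The identity in Theorem~\ref{main}, and with it Proposition~\ref{approx}, therefore fails for Lipschitz domains. We do not know whether $P\phi$ is always continuous in the interior of such a domain.
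\end{example}

\section{Hölder continuous envelopes}\label{sec:holder}

Assume now that $\Omega$ is a bounded pseudoconvex domain with $C^4$ boundary. We take $\rho$ as before, but of class $C^4$ and with Lipschitz constant at most $1$. Put $L_x(\xi)=-\sum\rho_{z_j\bar z_k}(x)\xi_j\bar\xi_k$. For $x$ in a fixed small neighborhood of $\bd\Omega$, let $\nu_x$ be the vector orthogonal to $\ker\ell_x$ with $\ell_x(\nu_x)=1$, and put $\Pi_x\xi=\xi-\ell_x(\xi)\nu_x$. In the proofs of this section, $c$ and $C$ are positive constants depending only on $\rho$.

The next lemma lets a point $w$ follow a nearby point $z$ while the difference of their depths stays almost constant. It uses that a non-negative Levi form has small tangential derivatives where it is small. The same observation underlies the closedness of the D'Angelo form in the work of Boas and Straube~\cite{boas-straube}.

\begin{lemma}\label{lift}
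Let $z,w\in\Omega$, with $\rho(z)$ and $|w-z|$ sufficiently small and $\rho(w)\ge\rho(z)$. Let $|\xi|=1$ and $a=\ell_z(\xi)$. Then there are $\Lambda\ge0$ and $\xi'\in\C^n$ such that $\ell_w(\xi')=a$, $|\xi'-\xi|\le C|w-z|$, and
\begin{align*}
L_z(\xi)&\ge\Lambda-C\big(\rho(z)+|a|\big),\\
L_w(\xi')-L_z(\xi)&\le C\big(|w-z|(\sqrt\Lambda+|a|)+|w-z|^2+\rho(w)-\rho(z)\big).
\end{align*}
\end{lemma}

\begin{proof}
The function $q(x)=L_x(\Pi_x\xi)$ has $C^2$ norm at most $C$, and $q\ge0$ on $\bd\Omega$ by pseudoconvexity. Hence $q+C_2|\rho|\ge0$ near $\bd\Omega$ for some constant $C_2$. Put $\Lambda=q(z)+C_2\rho(z)$. If $e$ is a unit vector with $d\rho_z(e)=0$, then for real $t$ in a fixed neighborhood of $0$,
\[
0\le q(z+te)+C_2|\rho(z+te)|\le\Lambda+t\,dq_z(e)+Ct^2.
\]
As $\Lambda\le C$, this gives $|dq_z(e)|\le C\sqrt\Lambda$. The component of $w-z$ normal to $\ker d\rho_z$ has length at most $C(\rho(w)-\rho(z)+|w-z|^2)$. By Taylor's formula,
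\[
q(w)-q(z)\le C\big(|w-z|\sqrt\Lambda+|w-z|^2+\rho(w)-\rho(z)\big).
\]
Now $\xi=\Pi_z\xi+a\nu_z$, and we set $\xi'=\Pi_w\xi+a\nu_w$. The function $x\mapsto L_x(\Pi_x\xi+a\nu_x)-q(x)$ has $C^1$ norm at most $C|a|$, and all the assertions follow.
\end{proof}

The proof of the estimate combines a sup-convolution with the use of small powers, as in Diederich and Fornæss~\cite{diederich-fornaess}.

\begin{theorem}\label{holder}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^4$ boundary. There is $\alpha_0\in(0,1)$ such that for $0<\alpha\le\alpha_0$, $\phi\in C^\alpha(\bar\Omega)$ and $z,w\in\Omega$,
\[
P\phi(w)-P\phi(z)\le C(\Omega,\alpha)\,\|\phi\|_{C^\alpha(\bar\Omega)}\Big(|w-z|^{1/2}+\frac{|w-z|}{\delta(z)}\Big)^\alpha.
\]
In particular, $P\phi$ is locally Hölder continuous with exponent $\alpha/2$.
\end{theorem}

\begin{proof}
We may assume that $0\le\phi\le1$ and $|\phi(z)-\phi(w)|\le|z-w|^\alpha$. Let $u=P\phi$, and let $0<h<h_0$, where $h_0$ is small depending on $\rho$ and $\alpha$. Put $K=2+8\sup|\nu_x|$ and
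\[
N=(|w-z|^2+h^4)^{1/2},\quad D=\rho(w)-\rho(z),\quad Q_0=\frac{KN}h,\quad Q_1=Q_0\frac{N^2}{D^2}.
\]
We consider $Q_1$ only where $D>0$. There $D\le N$, so $Q_1\ge Q_0$. Choose $r$ with $\Omega\subset\B(0,r)$. For a constant $b>0$ fixed in Step~2, define
\[
p_0(z)=3+b(r^2-|z|^2)-e^{-3},\qquad p_1(z)=3+b(r^2-|z|^2)-e^{-\rho(z)/h}.
\]
Then $2\le p_i\le C$ on $\Omega$. Set
\begin{alignat*}{2}
v_0(z)&=\sup\big\{u(w)-p_0(z)Q_0(z,w)^\alpha\suchthat w\in\Omega\big\},&\qquad&\rho(z)>h,\\
v_1(z)&=\sup\big\{u(w)-p_1(z)Q_1(z,w)^\alpha\suchthat\rho(w)>\rho(z)\big\},&&0<\rho(z)<4h.
\end{alignat*}

\textit{Step 1: the suprema are attained.} The choices $w=z$ and $w=z+h^2\nu_z$, respectively, give $v_i\ge-Ch^\alpha>-1$. Each supremum may therefore be restricted to the set where $Q_i\le1$. On this set $N\le h/K$, and for $i=1$ also
\begin{equation}\label{ND}
N^2/D^2\le h/N\le1/h.
\end{equation}
Thus $w$ ranges over a compact subset of $\Omega$, the suprema are attained, and $v_0,v_1$ are upper semicontinuous. Writing $w=z+X$, we see that $v_0$ is plurisubharmonic, since $Q_0$ depends only on $X$ and $-p_0$ is plurisubharmonic.

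\textit{Step 2: $v_1$ is plurisubharmonic.} Fix $z$, a point $w$ at which the supremum is attained, and a unit vector $\xi$. Take $a,\Lambda,\xi'$ from Lemma~\ref{lift}, and put
\[
G=1+\Lambda/h+|a|^2/h^2.
\]
Restrict all functions to the line $\zeta\mapsto(z+\zeta\xi,w+\zeta\xi')$, and let $\bd,\bar\bd$ denote derivatives in $\zeta$ at $0$. Since $|\xi'-\xi|\le CN$, we have $|\bd\log N|\le C$ and $\bd\bar\bd\log N\le C$. Further, $\bd D=0$, so Lemma~\ref{lift} and \eqref{ND} give
\[
-\bd\bar\bd\log D=\frac{L_w(\xi')-L_z(\xi)}D\le C\Big(\frac{\sqrt\Lambda+|a|+N}{\sqrt h}+1\Big)\le CG.
\]
Consequently $|\bd\log Q_1|\le C$ and $\bd\bar\bd\log Q_1\le CG$. Since $0<\rho(z)<4h$, the same lemma yields
\[
-\bd\bar\bd p_1=b+e^{-\rho(z)/h}\Big(\frac{L_z(\xi)}h+\frac{|a|^2}{4h^2}\Big)\ge b-C_3+e^{-4}\Big(\frac\Lambda h+\frac{|a|^2}{8h^2}\Big),
\]
with $C_3$ independent of $b$. We fix $b=C_3+1$. Then $-\bd\bar\bd p_1\ge cG$, while $|\bd p_1|\le CG$. The function $\Phi=p_1Q_1^\alpha$ therefore satisfies
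\begin{align*}
Q_1^{-\alpha}\bd\bar\bd\Phi&=\bd\bar\bd p_1+2\alpha\re\big(\bd p_1\,\bar\bd\log Q_1\big)+\alpha p_1\big(\bd\bar\bd\log Q_1+\alpha|\bd\log Q_1|^2\big)\\
&\le(-c+C\alpha)G<0,
\end{align*}
provided that $\alpha_0$ is small. So $u(w+\zeta\xi')-\Phi(\zeta)$ is subharmonic near $\zeta=0$. It is at most $v_1(z+\zeta\xi)$, with equality at $0$. Hence $v_1$ satisfies the local sub-mean value inequality on every complex line.

\textit{Step 3: gluing.} Where $3h\le\rho<4h$ we have $p_1\ge p_0$, and so $v_1\le v_0$. We claim that $v_1(z)\ge v_0(z)$ if $h<\rho(z)\le2h$. Let $\hat w$ attain the supremum defining $v_0(z)$, and let $\hat N,\hat Q$ be the values of $N,Q_0$ at $(z,\hat w)$. Consider the disc
\[
w(\zeta)=\hat w+4\hat N\zeta\nu_z,\qquad|\zeta|\le1.
\]
On it $N\le K\hat N/2\le h/2$, so it lies in $\Omega$ and $Q_0\le K\hat Q$. On the arc $|\zeta|=1$, $|\arg\zeta|\le\pi/3$, we have
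\[
D\ge\re\ell_z(w(\zeta)-z)-C\hat N^2\ge\hat N-C\hat N^2\ge\hat N/2,
\]
and hence $Q_1\le K^3\hat Q$. In the sub-mean value inequality for $u$, we estimate $u$ by means of $v_1$ on this arc and by means of $v_0$ on the rest of the circle. With $v_i,p_i$ evaluated at $z$, this gives
\[
v_0+p_0\hat Q^\alpha=u(\hat w)\le\tfrac13\big(v_1+p_1K^{3\alpha}\hat Q^\alpha\big)+\tfrac23\big(v_0+p_0K^\alpha\hat Q^\alpha\big),
\]
that is,
\[
v_1-v_0\ge\big((3-2K^\alpha)p_0-K^{3\alpha}p_1\big)\hat Q^\alpha.
\]
Since $p_0-p_1\ge e^{-2}-e^{-3}$ at $z$, the right-hand side is positive when $\alpha_0$ is small. This proves the claim. Let $v$ be, at each point of $\Omega$, the larger of those $v_i$ that are defined there. Then $v\in\psh(\Omega)$.

\textit{Step 4: conclusion.} We have $u(w)\le\phi(z)+N^\alpha\le\phi(z)+p_iQ_i^\alpha$, so $v\le\phi$ and hence $v\le u$. In particular $v_0\le u$, which implies that
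\[
u(w)\le u(z)+C\big(|w-z|/h+h\big)^\alpha,\qquad0<h<\min\{\rho(z),h_0\}.
\]
As $\rho$ is comparable to $\delta$ on $\Omega$, the choice $h=\min\{|w-z|^{1/2},\rho(z)/2,h_0/2\}$ finishes the proof.
\end{proof}

\section{A Dirichlet problem without barriers}\label{sec:dirichlet}

On a domain that is not B-regular, continuous boundary data cannot in general be attained by plurisubharmonic functions. Following Bremermann~\cite{bremermann}, one then takes the largest subsolution as the generalized solution. Let $\Omega$ have $C^1$ boundary and let $\phi\in C(\bd\Omega)$. Extend $\phi$ harmonically to a function in $C(\bar\Omega)$, and put $H=P\phi$. By the maximum principle, $H$ is the upper envelope of all $u\in\psh(\Omega)$ with $u^*\le\phi$ on $\bd\Omega$.

Fix $0\le f\in L^p(\Omega)$ with $p>1$, choose $1<q<p$, and put $\gamma=(1/q-1/p)/n$. Kołodziej's theorem~\cite{kolodziej} gives, for a density $g\in L^q$ on a ball containing $\bar\Omega$, a continuous solution with zero boundary values and supremum norm at most $C\|g\|_q^{1/n}$. By Hölder's inequality, for each Borel set $E\subset\Omega$ there is thus a continuous $v_E\in\psh(\Omega)$ with
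\begin{equation}\label{kol}
(dd^cv_E)^n=\mathbf 1_Ef\,dV,\qquad-C|E|^\gamma\le v_E\le0,
\end{equation}
where $|E|$ is the volume of $E$. We also use the convergence theorems and the comparison principle of Bedford and Taylor~\cite{bedford-taylor2}. Constants may now depend on $\Omega$, $\phi$, $f$, $p$ and $q$.

\begin{theorem}\label{dirichlet}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain with $C^1$ boundary, let $\phi\in C(\bd\Omega)$, and let $0\le f\in L^p(\Omega)$ with $p>1$. Then
\[
U=\sup\big\{u\in\psh(\Omega)\cap L^\infty(\Omega)\suchthat(dd^cu)^n\ge f\,dV,\ u^*\le\phi\text{ on }\bd\Omega\big\}
\]
is the unique solution of
\[
\begin{cases}
U\in\psh(\Omega)\cap L^\infty(\Omega)\\
(dd^cU)^n=f\,dV\\
\lim_{z\to\bd\Omega}\big(U(z)-H(z)\big)=0,
\end{cases}
\]
and it is continuous on $\Omega$. If $\bd\Omega$ is $C^4$ and $\phi$ is Hölder continuous, then $U$ is locally Hölder continuous.
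\end{theorem}

\begin{proof}
By Kerzman and Rosay~\cite{kerzman-rosay}, there is a continuous negative $\psi\in\psh(\Omega)$ tending to $0$ at $\bd\Omega$. Let $M=1+\sup|v_\Omega|$, and put $E_t=\{\psi>-t\}$ for $t>0$. The function
\[
H+v_{E_t}+\max\{v_\Omega,M\psi/t\}
\]
belongs to the family defining $U$, because the maximum equals $v_\Omega$ near $\Omega\setminus E_t$. Hence
\[
0\le H-U\le C|E_t|^\gamma+M|\psi|/t.
\]
Taking $t=|\psi(z)|^{1/2}$ shows that $H(z)-U(z)\to0$ as $z\to\bd\Omega$. If $\bd\Omega$ is $C^4$, then $-\psi$ can be chosen comparable to a positive power of $\delta$, by~\cite{diederich-fornaess}. In that case
\begin{equation}\label{rate}
H-U\le C\delta^\beta\qquad\text{for some }\beta>0.
\end{equation}
The defining family is closed under maxima. By Choquet's lemma and monotone convergence it contains $U^*$, so $U=U^*$. The usual balayage on balls gives $(dd^cU)^n=f\,dV$, and uniqueness follows from the comparison principle.

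To prove continuity, we combine Walsh's translations with a stability estimate of the kind used in~\cite{gkz}. Let $\Omega_r=\{z\in\Omega\suchthat\delta(z)>r\}$ and $0<|X|<r/2$, and put
\[
\eta=\sup_{z\in\Omega_r}|H(z+X)-H(z)|+\sup_{\Omega\setminus\Omega_{2r}}(H-U),\qquad\kappa=|X|^{1/2}.
\]
The function $u_X=U(\cdot+X)-\eta-\kappa$ is plurisubharmonic on $\Omega_r$, and $u_X\le U$ on $\Omega_r\setminus\Omega_{2r}$. Let $E=\{z\in\Omega_r\suchthat u_X(z)>U(z)\}$. Since $U$ is bounded and subharmonic, Caccioppoli's inequality gives $\|\nabla U\|_{L^2(\Omega_{r/2})}\le C/r$. Therefore
\[
|E|\le\kappa^{-1}\|U(\cdot+X)-U\|_{L^1(\Omega_r)}\le C\kappa/r.
\]
For $\eps>0$, let $w=u_X+v_E+\eps(|z|^2-\sup_\Omega|z|^2)$. The set $F=\{U<w\}$ is contained in $E\Subset\Omega_r$, so the comparison principle yields
\[
\int_F f\,dV+\eps^n\int_F(dd^c|z|^2)^n\le\int_F(dd^cw)^n\le\int_F(dd^cU)^n=\int_Ff\,dV.
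\]
Thus $w\le U$ almost everywhere, and hence everywhere, on $\Omega_r$. Letting $\eps\to0$ and using \eqref{kol}, we find that
\[
U(z+X)-U(z)\le\eta+|X|^{1/2}+C\big(|X|^{1/2}/r\big)^\gamma,\qquad z\in\Omega_r.
\]
By Theorem~\ref{main}, $H$ is uniformly continuous on $\Omega_{r/2}$. The right-hand side therefore tends to $0$ if we let first $X\to0$ and then $r\to0$. So $U$ is uniformly continuous on compact sets.

If $\bd\Omega$ is $C^4$ and $\phi$ is Hölder continuous, then the harmonic extension of $\phi$ is Hölder continuous on $\bar\Omega$. Take $r=|X|^{1/4}$ for small $X$. Theorem~\ref{holder} and \eqref{rate} bound the right-hand side by a constant times a positive power of $|X|$.
\end{proof}

\begin{remark}
The solution tends to $\phi$ at every boundary point where $H$ does. This includes all points with a strong plurisubharmonic barrier, and in particular all strictly pseudoconvex points.
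\end{remark}

\section{Envelopes of unbounded functions}

We end with the setting of~\cite{nilsson}, where $\phi\colon\bar\Omega\to[-\infty,+\infty]$ is continuous in the extended sense. A \textit{strong majorant} of $\phi$ is a lower semicontinuous function $w\colon\bar\Omega\to(-\infty,+\infty]$, plurisuperharmonic on $\Omega$, such that $w=+\infty$ where $\phi=+\infty$ and $w/\phi\to\infty$ as $\phi\to\infty$. One calls $v$ a \textit{strong minorant} of $\phi$ if $-v$ is a strong majorant of $-\phi$. For B-regular domains, the following statement is due to Nilsson~\cite{nilsson}.

\begin{theorem}
Let $\Omega$ be a bounded pseudoconvex domain with $C^1$ boundary. Let $\phi\colon\bar\Omega\to[-\infty,+\infty]$ be continuous, with a strong minorant $v$ and a strong majorant $w$. Then $P\phi$ is continuous on
\[
\{z\in\Omega\suchthat v_*(z)\ne-\infty,\ w^*(z)\ne+\infty\}.
\]
\end{theorem}

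\begin{proof}
After adding constants, we may assume that $v\le0\le w$. Given $\eps>0$, choose $k>0$ such that $\phi\le\eps w$ where $\phi>k$, and $\phi\ge\eps v$ where $\phi<-k$. The truncation $\phi_k=\max\{-k,\min\{\phi,k\}\}$ belongs to $C(\bar\Omega)$ and satisfies $\phi_k+\eps v\le\phi\le\phi_k+\eps w$. Since $v$ and $-w$ are plurisubharmonic,
\[
P\phi_k+\eps v\le P\phi\le P\phi_k+\eps w.
\]
The set in the statement is open, and $v,w$ are locally bounded on it. There $P\phi$ is a locally uniform limit of the functions $P\phi_k$, which are continuous by Theorem~\ref{main}.
\end{proof}

\end{document}
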